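\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lema}[theo]{Lemma}

\title[Ideal triangles and hyperbolicity: a short proof]{Ideal triangles and Gromov hyperbolicity in Hilbert geometry: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction and statements}

This note gives an elementary proof, with explicit constants, of a theorem of Colbois, Vernicos and Verovic \cite{CVV08}: a Hilbert geometry is Gromov hyperbolic exactly when its ideal triangles have bounded area.

Let $\cC\subset\R^n$, $n\geq2$, be a \emph{convex domain}, that is, a nonempty bounded open convex set. If $p\ne q$ lie on a chord of $\cC$ with ends $a,b$, in the order $a,p,q,b$, their Hilbert distance is
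\[
d_\cC(p,q)=\frac12\ln\left(\frac{\|q-a\|}{\|p-a\|}\cdot\frac{\|p-b\|}{\|q-b\|}\right).
\]
Segments are geodesics, and $d_\cC(p,q)$ is the length of $[p,q]$ for the Finsler norm
\[
F_\cC(p,v)=\frac12\left(\frac1{t_+}+\frac1{t_-}\right),
\qquad t_\pm=\sup\{t>0: p\pm tv\in\cC\}.
\]
When $n=2$, the Hilbert measure $\mu_\cC$ is the measure with density
\[
h_\cC(p)=\frac{\pi}{\vol B_\cC(p)},\qquad B_\cC(p)=\{v:F_\cC(p,v)<1\},
\]
with respect to the Lebesgue measure $\vol$.

By the \emph{triangle} $abc$ we mean the convex hull of $a,b,c$. It is \emph{ideal} if its vertices lie on $\partial\cC$, are not collinear, and are its only points on $\partial\cC$. Its \emph{area} is its Hilbert measure in the section of $\cC$ by its plane. A geodesic triangle is \emph{$\delta$-thin} if every point of each side is at distance at most $\delta$ from the union of the other two, and $(\cC,d_\cC)$ is \emph{$\delta$-hyperbolic} if all its geodesic triangles are $\delta$-thin.

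\begin{theo}\label{main}
Let $\cC$ be a convex domain in $\R^n$, and let $M,\delta>0$.
\begin{enumerate}[\upshape(1)]
\item If all ideal triangles have area at most $M$, then $(\cC,d_\cC)$ is $(1+72M/\pi)$-hyperbolic.
\item If $(\cC,d_\cC)$ is $\delta$-hyperbolic, then all ideal triangles have area at most
\[
V(\delta)=2\pi\delta\,(1+e^{2\delta})\ln(2\cosh\delta).
\]
\end{enumerate}
\end{theo}

These are the two implications that make up the main theorem of \cite{CVV08} (Theorems~2 and~7 of the arXiv version). As there, the constants depend neither on $\cC$ nor on $n$.

The harder implication is (2). In \cite{CVV08}, which contains the only earlier proof known to us, it is obtained by contradiction and without an explicit bound. That proof combines a compactness theorem in the manner of Benz\'ecri with Benoist's theory of quasisymmetrically convex boundaries \cite{Ben03}, and then makes uniform H\"older estimates at each vertex.

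We need none of these tools. Thinness shows directly that, in a suitable chart, an explicit diagonal matrix sends the domain into itself. Summing a geometric series, we deduce that the area of a triangle is at most a constant times the length of \emph{any one} of its sides. A thin triangle splits into four triangles, each with a side of length at most $\delta$, and (2) follows.

The diagonal matrix expresses the familiar idea that asymptotic geodesics approach each other exponentially fast. In Hilbert geometry, forms of this idea appear in \cite{Ben03,Ben04,Cra} and in the expanding property of Wang and Zimmer \cite{WZ}. A linear bound for area in terms of the whole perimeter is due to Colbois and Vernicos \cite{CV06,CV07}, but ideal triangles have infinite perimeter.

For (1) we keep the ball-packing plan of \cite{CVV08}. The two results quoted there from \cite{CVV04} and \cite{CV06} are replaced by Lemmas~\ref{strict} and~\ref{half}, which both come from one lower bound on $h_\cC$.

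Sections~\ref{sec1} and~\ref{sec2} prove (1) and (2) respectively. The Appendix checks four immediate consequences of the definitions. Beyond the basic properties recalled above, we use only two classical facts about Hilbert geometries.
\begin{enumerate}[(A)]
\item If $\cC$ is strictly convex, meaning that $\partial\cC$ contains no nontrivial segment, then the only geodesic between two points is the segment joining them \cite[Proposition~2]{dlH}.
\item Homographies preserve cross-ratios, hence $d$, $F$ and $\mu$. Here the image domain may be an unbounded open convex set containing no line. An end of a chord at infinity then contributes the factor $1$ to the cross-ratio and the term $0$ to $F$.
\end{enumerate}

\section{An area bound gives thin triangles}\label{sec1}

\begin{theo}\label{thm1}
If all ideal triangles of a convex domain $\cC$ have area at most $M$, then $(\cC,d_\cC)$ is $(1+72M/\pi)$-hyperbolic.
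\end{theo}

The proof rests on two lemmas. For a point $p$ of a planar domain $\cC$, let $U(p,r)$ be the open metric ball of radius $r$, and let
\[
S(p)=\{v: p+v\in\cC\text{ and }p-v\in\cC\}.
\]
Lemma~\ref{tech}(d) says that $h_\cC(p)\geq\pi/(4\vol S(p))$. The set $p+S(p)$ is the Macbeath region of $p$, whose comparison with Hilbert balls is well known; see for instance \cite{AM}.

\begin{lema}\label{strict}
Under the hypothesis of Theorem~\ref{thm1}, $\cC$ is strictly convex.
\end{lema}

\begin{proof}
Suppose that $\partial\cC$ contains a nontrivial segment. Cutting by the plane through this segment and a point $o\in\cC$, we may assume that $n=2$, that $\cC\subset\{y>0\}$, and that $\partial\cC\cap\{y=0\}=[u,u']$ with $u\neq u'$. Let $b$ be the midpoint of $[u,u']$. If $p$ has height $y$, then $p+S(p)$ lies in the part of $\cC$ below height $2y$, so
\[
h_\cC(p)\geq\frac{\pi}{8y\diam\cC},
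\]
where the diameter is Euclidean. Hence $\mu_\cC(ubo)=\infty$.

Choose $a_k\in\partial\cC$ tending to $u$, of positive height and lower than $o$. The other end $c_k$ of the chord from $a_k$ through $o$ also has positive height. The triangle $a_kbc_k$ is ideal, because its open side $(a_k,c_k)$ contains $o$, and the other two lie in the interiors of $uu'a_k$ and $uu'c_k$. It contains $a_kbo$, so Fatou's lemma gives
$\mu_\cC(ubo)\leq\liminf\mu_\cC(a_kbo)\leq M$, a contradiction.
\end{proof}

\begin{lema}\label{half}
Let $\cC$ be a planar convex domain, and let $H$ be an open half-plane whose boundary contains $p\in\cC$. Then $\mu_\cC(U(p,1)\cap H)\geq\pi/72$.
\end{lema}

\begin{proof}
Take $p=0$ and write $S=S(0)$. Let $w\in\frac12S$. Since $\pm2w\in\cC$, we have $d_\cC(0,w)\leq\frac12\ln3<1$. If $v\in S(w)$, then
\[
\pm\tfrac23v=\tfrac23(w\pm v)+\tfrac13(-2w)\in\cC.
\]
Thus $S(w)\subset\frac32S$, and $h_\cC(w)\geq\pi/(9\vol S)$. Integrate this over $\frac12S\cap H$, which by symmetry has Lebesgue measure $\frac18\vol S$.
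\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Lemma~\ref{strict} and (A), geodesic triangles have straight sides. Degenerate ones are $0$-thin, so consider a nondegenerate triangle $T=abc\subset\cC$ and work in its plane. Push the vertices to $\partial\cC$ along rays issuing from an interior point of $T$. The new triangle contains $T$ and is ideal by strict convexity. Hence $\mu_\cC(T)\leq M$.

Let $p\in[a,b]$ be at distance $R\geq1$ from $[a,c]\cup[b,c]$, and let $H$ be the open half-plane bounded by the line $ab$ and containing $c$. A segment from $p$ to a point of $U(p,R)\cap H$ enters $T$ and meets neither $[a,c]$ nor $[b,c]$. Therefore $U(p,R)\cap H\subset T$.

The side $[a,b]$ contains a segment of length $2R$ centred at $p$. So $U(p,R)$ contains $\lfloor R\rfloor$ disjoint open unit balls centred on $[a,b]$. By Lemma~\ref{half}, $\lfloor R\rfloor\pi/72\leq M$, whence $R\leq1+72M/\pi$.
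\end{proof}

\section{From thin triangles to an area bound}\label{sec2}

\begin{theo}\label{thm2}
If $(\cC,d_\cC)$ is $\delta$-hyperbolic, then all its ideal triangles have area at most $V(\delta)$.
\end{theo}

Call a domain \emph{$\delta$-thin} if all the straight triangles contained in it are $\delta$-thin. A $\delta$-hyperbolic domain has this property, and so do its plane sections and their images under homographies. We may therefore work in the plane. Put
\[
\eps=e^{-2\delta},\qquad K=1+\frac1\eps,\qquad
\Lambda=(1+\eps)K=(2\cosh\delta)^2,
\]
and $\kappa=\frac\pi4K\ln\Lambda$, so that $V(\delta)=4\kappa\delta$. The theorem reduces to the following inequality.

\begin{prop}\label{side}
Let $\cC$ be a $\delta$-thin planar convex domain. For every triangle $opq\subset\cC$,
\[
\mu_\cC(opq)\leq\kappa\,d_\cC(p,q).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Consider first a triangle $abc\subset\cC$. The points of $[b,c]$ within distance $\delta$ of $[a,b]$, and those within distance $\delta$ of $[a,c]$, form two nonempty closed sets covering $[b,c]$. These sets must meet. So there are $p\in[b,c]$, $q\in[a,b]$ and $r\in[a,c]$ with $d_\cC(p,q)\leq\delta$ and $d_\cC(p,r)\leq\delta$. Since
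\[
abc=apq\cup bpq\cup apr\cup cpr,
\]
Proposition~\ref{side} gives $\mu_\cC(abc)\leq4\kappa\delta$. The interior of an ideal triangle is an increasing union of triangles contained in $\cC$, so it obeys the same bound.
\end{proof}

\subsection{Linear maps of the domain into itself}

Thinness enters the proof of Proposition~\ref{side} only through the next lemma.

\begin{lema}\label{self}
Let $\cD\subset\{y>0\}$ be an open convex set that contains the half-axis $\{0\}\times(0,\infty)$ and contains no line. If $\cD$ is $\delta$-thin, then it is sent into itself by the maps
\[
(x,y)\mapsto(x,\lambda y)\quad(\lambda\geq1)
\qquad\text{and}\qquad
(x,y)\mapsto\bigl((1+\eps)x,\Lambda y\bigr).
\]
\end{lema}

\begin{proof}
An open convex set containing a half-line is stable under translations in the direction of that half-line. So $\cD$ is stable under upward translations, which settles the first family of maps.

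For the last map, we use Lemma~\ref{tech}(a):
\begin{equation}\label{extend}
d_\cD(p,q)\leq\delta\quad\Longrightarrow\quad(1+\eps)p-\eps q\in\cD.
\end{equation}
As points of $\cD$ have positive height, the heights of such $p$ and $q$ satisfy $y_q<Ky_p$, and by symmetry $y_p<Ky_q$.

Let $(s,t)\in\cD$ and set $p=(s,Kt)$. We must show that $(1+\eps)p\in\cD$. For $N>Kt$, the triangle with vertices
\[
(0,t),\qquad(s,t),\qquad(s,N)
\]
lies in $\cD$, and $p$ is on the side joining the last two. So $p$ is within distance $\delta$ of a point $q_N$ of another side. The height of $q_N$ lies strictly between $t$ and $K^2t$. Hence $q_N$ is on the side from $(0,t)$ to $(s,N)$, and its abscissa tends to $0$ as $N\to\infty$.

A subsequence of $(q_N)$ thus converges to a point $q=(0,t')$ with $t'\geq t$. This point is in $\cD$, and $d_\cD(p,q)\leq\delta$ by continuity. By \eqref{extend}, $(1+\eps)p-\eps q\in\cD$. Translating upward by $\eps q$ gives $(1+\eps)p\in\cD$.
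\end{proof}

\subsection{Proof of Proposition~\ref{side}}

We enlarge the triangle to a vertical half-strip, and integrate the density along each vertical half-line.

\medskip\noindent\textbf{Step 1: Sending a vertex to infinity.}
We may assume that $opq$ is nondegenerate. The ray from the midpoint of $[p,q]$ through $o$ meets $\partial\cC$ at a point $a$, and $opq\subset apq$. Choose affine coordinates with $a=(0,0)$ and $\cC\subset\{y>0\}$, and apply the homography $(x,y)\mapsto(x/y,1/y)$.

The image $\cD$ of $\cC$ is open, convex and $\delta$-thin, and contains no line. Segments ending at $a$ become upward vertical half-lines. The segment $[p,q]$ becomes a nonvertical segment, which we parametrize by its abscissa as $m(x)$, $x\in I$. The vector $v=m'(x)$ has first coordinate $1$. With $e_2=(0,1)$, fact (B) gives
\begin{align*}
\mu_\cC(apq)&=\int_I\int_0^\infty h_\cD\bigl(m(x)+ye_2\bigr)\,dy\,dx,\\
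d_\cC(p,q)&=\int_IF_\cD\bigl(m(x),v\bigr)\,dx.
\end{align*}
It is therefore enough to prove, for each fixed $m=m(x)$, that
\begin{equation}\label{ray}
\int_0^\infty h_\cD(m+ye_2)\,dy\leq\kappa\,F_\cD(m,v).
\end{equation}

\medskip\noindent\textbf{Step 2: A shear.}
The vertical line through $m$ leaves $\cD$ at a point below $m$. Choose a supporting line at that point; it is not vertical, since it misses $m$. A map of the form $(x,y)\mapsto(x+\alpha,\,y+\beta x+\gamma)$ sends the point to the origin and the supporting line to $\{y=0\}$. Its linear part has determinant $1$, fixes $e_2$ and preserves first coordinates. Applying it to $\cD$, $m$ and $v$ changes neither side of \eqref{ray}. So we may assume that $\cD$ is as in Lemma~\ref{self} and that $m=(0,t)$ with $t>0$.

\medskip\noindent\textbf{Step 3: A geometric series.}
Let $\varphi(y)=y\,h_\cD(0,y)$ for $y>0$. Lemma~\ref{tech}(b), applied to the maps of Lemma~\ref{self}, gives
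\[
\varphi(\lambda y)\leq\varphi(y)\quad(\lambda\geq1)
\qquad\text{and}\qquad
\varphi(\Lambda y)\leq\frac{\varphi(y)}{1+\eps}.
\]
Since $\sum_{k\geq0}(1+\eps)^{-k}=K$, it follows that
\[
\int_t^\infty h_\cD(0,y)\,dy
=\sum_{k\geq0}\int_{\Lambda^kt}^{\Lambda^{k+1}t}\varphi(y)\,\frac{dy}y
\leq\varphi(t)\,K\ln\Lambda.
\]
Finally, $F_\cD(m,e_2)=1/(2t)$ and $\det(v,e_2)=1$, so Lemma~\ref{tech}(c) gives $\varphi(t)\leq\frac\pi4F_\cD(m,v)$. This proves \eqref{ray}, and with it Proposition~\ref{side} and Theorem~\ref{main}.\qed

\appendix
\section{Elementary estimates}

Part (c) below is the inscribed rhombus estimate used in the appendix of \cite{CVV08}.

\begin{lema}\label{tech}
Let $\cD\subset\R^2$ be an open convex set containing no line, and let $p,q\in\cD$.
\begin{enumerate}[\upshape(a)]
\item If $d_\cD(p,q)\leq\delta$, then $p+e^{-2\delta}(p-q)\in\cD$.
\item If $L$ is an invertible linear map with $L(\cD)\subset\cD$, then
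\[
|\det L|\,h_\cD(Lp)\leq h_\cD(p).
\]
\item For independent vectors $v,w$,
\[
|\det(v,w)|\,h_\cD(p)\leq\frac\pi2F_\cD(p,v)F_\cD(p,w).
\]
\item With $S(p)=(\cD-p)\cap(p-\cD)$, we have $h_\cD(p)\geq\pi/(4\vol S(p))$.
\end{enumerate}
\end{lema}

\begin{proof}
(a) There is nothing to prove unless $p\ne q$ and the ray from $q$ through $p$ leaves $\cD$, say at $a$. In that case
\[
e^{2\delta}\geq\frac{\|q-a\|}{\|p-a\|}>\frac{\|q-p\|}{\|p-a\|},
\]
so the point in question lies between $p$ and $a$.

(b) If $p+tv\in\cD$, then $Lp+tLv\in\cD$. Hence $F_\cD(Lp,Lv)\leq F_\cD(p,v)$, and $L(B_\cD(p))\subset B_\cD(Lp)$.

(c) By homogeneity, assume that $F_\cD(p,v)=F_\cD(p,w)=1$. The closure of $B_\cD(p)$ then contains the parallelogram with vertices $\pm v,\pm w$, whose Lebesgue measure is $2|\det(v,w)|$.

(d) If $F_\cD(p,v)<1$, then $t_+$ and $t_-$ both exceed $\frac12$. Thus $B_\cD(p)\subset2S(p)$.
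\end{proof}

\end{document}
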